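\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{asum}{Assumption}[section]
\newtheorem{dfn}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\hD}{\widehat{D}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Finiteness for the Bernoulli problem]{Finiteness of minimizers and of stable solutions in the one-phase Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-phase Bernoulli problem with strictly positive boundary data in a bounded or exterior Lipschitz domain. We show that the Alt--Caffarelli functional has finitely many minimizers in every dimension below the first singular one, in particular for $d\le 4$, and that there are finitely many stable classical solutions for $d\le 3$. No genericity or geometric condition is imposed. As a consequence, the minimizer is unique for all values of the Bernoulli constant outside a discrete set.
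\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The functional
\begin{equation}\label{J}
J(u)=\int_\Omega \bigl(|\nabla u|^2+Q^2\chi_{\{u>0\}}\bigr)\,dx,
\qquad u\in H^1(\Omega),\quad u\ge0,\quad u=g \text{ on }\pd\Omega,
\end{equation}
of Alt and Caffarelli \cite{AC} is the basic variational model of a free boundary. Its critical points solve the Bernoulli problem
\begin{equation}\label{B}
\Delta u=0\ \text{ in }\{u>0\},\qquad |\nabla u|=Q\ \text{ on }\Omega\cap\pd\{u>0\}.
\end{equation}
Free boundaries of minimizers are smooth in dimensions $d<d^*$, where $d^*$ is the first dimension admitting a singular minimizing cone, and $5\le d^*\le7$ (\cite{AC,W,CJK,JS,DJ}).

Much less is known about the number of solutions. The functional is not convex and minimizers need not be unique (\cite{AC,FR}). Uniqueness holds under geometric conditions, for instance outside a convex body with constant data (\cite{HSh}). It also holds generically: along a strictly increasing family of boundary data it fails for at most countably many values of the parameter (\cite{FY}, see also \cite{FG}). For a given domain and given data, we know of no result which excludes a continuum of minimizers. For the Plateau problem the corresponding finiteness question was answered by Tomi \cite{T} for least area discs, by Hardt and Simon \cite{HS} for area-minimizing surfaces, and by Morgan \cite{M} for classes of stable hypersurfaces in low dimensions.

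Our aim is to answer the finiteness question for \eqref{B}. Throughout the paper:
\begin{itemize}
\item $\Omega\subset\R^d$, $d\ge2$, is a connected open set with nonempty compact Lipschitz boundary, so that it is a bounded or an exterior domain;
\item $g\in H^{1/2}(\pd\Omega)$ and $0<g_0\le g\le g_1$;
\item $Q$ is real analytic in $\Omega$ and $0<Q_0\le Q\le Q_1$.
\end{itemize}
Constant $g$ and $Q$ give the classical interior and exterior Bernoulli problems. We prove the following.
\begin{enumerate}
\item[(i)] If $d<d^*$, then $J$ has finitely many minimizers (Theorem \ref{thm-min}).
\item[(ii)] If $d\le3$ and $Q$ is constant, then there are finitely many stable classical solutions with data $g$ (Theorem \ref{thm-stable}). No bound on their energy or topology is assumed.
\item[(iii)] If $d<d^*$ and $Q$ is replaced by $\lm Q$, then the minimizer is unique for all $\lm$ outside a set with no accumulation point in $(0,\infty)$ (Theorem \ref{thm-lm}).
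\end{enumerate}
Statement (i) is false for $Q$ of class $C^\infty$. We do not treat dimensions $d\ge d^*$, nor data which vanish on a part of $\pd\Omega$.

The scheme of the proof is due to Tomi \cite{T}: by analyticity a non-isolated stable solution lies on a curve of solutions, and a quantity which is monotone along the curve gives a contradiction. Here the domain and the data are rough, the positivity set may be disconnected, and the free boundary of a limit of stable solutions may touch itself. We therefore regard the positivity set as an immersed manifold, and deform it inward in one component at a time.

The paper is organized as follows. Section \ref{banach} recalls a dichotomy for analytic equations in Banach spaces. In Section \ref{families} we deduce a finiteness criterion for families of solutions of \eqref{B}, valid in every dimension. In Section \ref{application} we combine it with known regularity estimates, among them those of \cite{KW,CFFS} for stable solutions, and obtain (i)--(iii). Appendix \ref{app-a} contains the proof that the local equation is analytic, and Appendix \ref{app-b} the counterexample with smooth $Q$.

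\section{Analytic equations in Banach spaces}\label{banach}

Let $X$, $Y$ be real Banach spaces and let $F(\vp,\lm)$ be a $Y$-valued analytic map defined near $(0,1)\in X\times\R$, with $F(0,1)=0$. Assume that
\begin{equation}\label{fred}
L=D_\vp F(0,1)\ \text{ is Fredholm of index zero and }\ \dim\ker L\le1 .
\end{equation}
The next lemma is a standard consequence of the Lyapunov--Schmidt reduction.

\begin{lem}\label{LS}
Under \eqref{fred}, one of the following holds.
\begin{enumerate}
\item[(a)] $\ker L=\R\xi$ with $\xi\ne0$, and there is an analytic curve $\vp(\tau)=\tau\xi+O(\tau^2)$ with $F(\vp(\tau),1)=0$ for small $|\tau|$.
\item[(b)] The origin is an isolated zero of $F(\cdot,1)$. For each choice of sign there are an integer $N\ge1$ and finitely many (possibly no) curves $\vp_i(\sigma)$, analytic and vanishing at $\sigma=0$, such that for small $\sigma>0$ the zeros of $F(\cdot,1\pm\sigma^N)$ in a fixed neighborhood of the origin are exactly the $\vp_i(\sigma)$.
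\end{enumerate}
\end{lem}

\begin{proof}
If $\ker L=0$, the implicit function theorem gives (b). Let $\ker L=\R\xi$, let $X_1$ be a closed complement of $\ker L$, and let $P$ be a projection of $Y$ onto the range of $L$. The equation $PF(\tau\xi+x,\lm)=0$ has a unique small solution $x=x(\tau,\lm)\in X_1$. It is analytic and $x(\tau,1)=O(\tau^2)$. Thus $F=0$ reduces to the scalar analytic equation
\[
h(\tau,\lm):=(I-P)F(\tau\xi+x(\tau,\lm),\lm)=0 .
\]
If $h(\cdot,1)\equiv0$ we obtain (a). Otherwise, by the theorems of Weierstrass and Puiseux, the small complex zeros of $h(\cdot,1\pm\sigma^N)$ are finitely many convergent power series in $\sigma$, for a suitable $N$. Each of them is either real for all small $\sigma>0$ or non-real for all small $\sigma>0$. This gives (b).
\end{proof}

\section{Families of stable solutions}\label{families}

For a continuous function $u\ge0$ on $\Omega$ we write
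\[
D_u=\{u>0\},\qquad Z_u=\Omega\setminus D_u,\qquad \Gamma_u=\Omega\cap\pd D_u .
\]

\begin{dfn}\label{def-sol}
A nonnegative $u\in H^1(\Omega)\cap C(\Omega)$ with trace $g$ is a \emph{classical solution} if $D_u$ is bounded, $\dist(Z_u,\pd\Omega)>0$, $\Gamma_u$ is a smooth embedded hypersurface (possibly empty) with $D_u$ locally on one side, and $u$ is smooth in $D_u\cup\Gamma_u$ and satisfies \eqref{B}. It is \emph{stable} if
\begin{equation}\label{stab}
q_u(\eta):=\int_{D_u}|\nabla\eta|^2-\int_{\Gamma_u}b\,\eta^2\ge0\quad\text{for all }\eta\in C_c^\infty(\Omega),
\end{equation}
where $b=(\pd_\nu Q-u_{\nu\nu})/Q$ and $\nu$ is the unit normal pointing into $D_u$.
\end{dfn}

For constant $Q$ the function $b$ is the mean curvature, and \eqref{stab} is the usual stability inequality of \cite{CJK,JS}.

Let $\mS$ be a family of classical solutions and $\overline\mS$ its closure in $L^1(\Omega)$. We make three assumptions.

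\begin{asum}[\bf Regularity]\label{A1}
For every compact set $K\subset\Omega$ and every $j\ge1$,
\[
\sup_{u\in\mS}\ \sup_{K\cap D_u}|\nabla^ju|<\infty .
\]
\end{asum}

\begin{asum}[\bf Stability]\label{A2}
Every $u\in\mS$ is stable.
\end{asum}

By Lemma \ref{compact} below, the elements of $\overline\mS$ are continuous and admissible in \eqref{J}. Let $u\in\overline\mS$ and let $G$ be a component of $D_u$. A continuous admissible function $u'$ is called a \emph{retraction of $u$ in $G$} if:
\begin{itemize}
\item $u'=u$ outside $G$, and $J(u')=J(u)$;
\item the set $G'=G\cap D_{u'}$ contains all points of $G$ close to $\pd\Omega$, and $\Gamma'=\Omega\cap\pd G'$ is a smooth compact hypersurface contained in $G$, with $G'$ locally on one side;
\item $u'$ is smooth in $G'\cup\Gamma'$, and \eqref{B} and \eqref{stab} hold for $u'$ with $G'$ and $\Gamma'$ as positivity set and free boundary.
\end{itemize}

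\begin{asum}[\bf Invariance]\label{A3}
Every retraction of an element of $\overline\mS$ belongs to $\overline\mS$.
\end{asum}

The main result of this section is the following.

\begin{thm}\label{main}
If Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, then $\mS$ is finite.
\end{thm}

We first locate the free boundary.

\begin{lem}\label{apriori}
There are $\delta_0,R>0$, depending only on $\Omega,g_0,g_1,Q_0,Q_1$, such that every classical solution satisfies
\[
u\le g_1,\qquad \dist(Z_u,\pd\Omega)\ge\delta_0,\qquad D_u\subset B_R .
\]
Moreover the closure of every component of $D_u$ meets $\pd\Omega$.
\end{lem}

\begin{proof}
The first and the last assertion follow from the maximum principle.

Suppose that $\delta=\dist(Z_u,\pd\Omega)\le1$, and let it be attained at $x_0\in Z_u$, $y\in\pd\Omega$. The function $v$ equal to $\min\{u,g_0\}$ in $\Omega$ and to $g_0$ outside $\Omega$ is nonnegative and superharmonic in $B_\delta(y)$. Since $\pd\Omega$ is Lipschitz, $|B_{\delta/4}(y)\setminus\Omega|\ge c\delta^d$. The mean value inequality gives $v\ge cg_0$ in $B_{\delta/4}(y)$, and comparison with a radial harmonic function gives
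\[
v(x)\ge cg_0\,\frac{\delta-|x-y|}{\delta}\quad\text{in }B_\delta(y).
\]
Hence $Q_1\ge|\nabla u(x_0)|\ge cg_0/\delta$.

Let $\Omega$ be exterior, with $\pd\Omega\subset B_{R_0}$. If $r=\sup_{D_u}|x|>2R_0$, then $r$ is attained at some $x_0\in\Gamma_u$. In $B_r\setminus B_{R_0}$ the function $u$ lies below the radial harmonic function with values $g_1$ on $\pd B_{R_0}$ and $0$ on $\pd B_r$. Thus $Q_0\le|\nabla u(x_0)|\le Cg_1/r$.
\end{proof}

In view of Section \ref{sec-lm}, we allow the coefficient to vary. In the next three lemmas, $u_k$ is a classical solution with coefficient $\lm_kQ$, where $\lm_k\to1$, and the family $\{u_k\}$ satisfies the bounds of Assumption \ref{A1}.

\begin{lem}\label{compact}
A subsequence of $u_k$ converges locally uniformly, in $L^1(\Omega)$ and weakly in $H^1(\Omega)$ to a function $u$ with trace $g$, which is harmonic in $D=D_u$.

If $D\ne\Omega$, then $D$ is the interior of a smooth manifold $\hD=D\cup\Sigma$ with compact boundary $\Sigma$, and the inclusion of $D$ extends to an immersion $\iota:\hD\to\Omega$. The function $u$ is smooth on $\hD$, it is bounded away from zero outside each neighborhood of $\Sigma$, and
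\[
u=0,\qquad|\nabla u|=Q\qquad\text{on }\Sigma .
\]
The set $D$ has finitely many components, and the closure of each meets $\pd\Omega$.
\end{lem}

\begin{proof}
Let $K=\{x\in\Omega\cap\overline{B_R}:\dist(x,\pd\Omega)\ge\delta_0/2\}$. Let $x\in D_{u_k}$ and $t=\dist(x,Z_{u_k})\le\rho\le\delta_0/2$. The segment from $x$ to a nearest point of $Z_{u_k}$ lies in $K$, lies in $D_{u_k}$ except for that point, and is normal to $\Gamma_{u_k}$. If $\rho$ is small and $k$ is large, the bound on $\nabla^2u_k$ gives
\[
u_k(x)\ge Q_0t/2,\qquad \bigl||\nabla u_k(x)|-\lm_kQ(x)\bigr|\le Ct .
\]
By the maximum principle, $u_k\ge\delta_1:=\min\{g_0,Q_0\rho/2\}$ at distance at least $\rho$ from $Z_{u_k}$. In particular $u_k\ge\delta_1$ within distance $\delta_0/2$ of $\pd\Omega$, and
\begin{equation}\label{layer}
\{0<u_k<\delta_1\}\subset K,\qquad \bigl||\nabla u_k|-\lm_kQ\bigr|\le Cu_k\quad\text{in }\{0<u_k<\delta_1\}.
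\end{equation}
The $u_k$ are locally uniformly Lipschitz. They are bounded in $H^1(\Omega)$, because the Dirichlet energy of $u_k$ does not exceed that of a fixed extension of $g$ supported within distance $\delta_0/2$ of $\pd\Omega$. A subsequence therefore converges as stated, and smoothly on compact subsets of $D$. The bounds of Assumption \ref{A1} and \eqref{layer} pass to $u$.

Let $D\neq\Omega$. Choose $\delta<\delta_1$ so that $|\nabla u|\ge Q_0/2$ in $\{0<u\le\delta\}$. Then $\{u=\delta\}$ is a nonempty smooth compact hypersurface. The flow of $\nabla u/|\nabla u|^2$ defines a diffeomorphism
\[
E:\{u=\delta\}\times(0,\delta]\to\{0<u\le\delta\},\qquad u(E(y,s))=s .
\]
All derivatives of this vector field are bounded. Hence all derivatives of $E$, as well as $(dE)^{-1}$, are bounded, and $E$ extends to $s=0$ as a smooth immersion. We obtain $\hD$ by attaching $\Sigma=\{u=\delta\}\times\{0\}$. The boundary conditions follow from \eqref{layer}.

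Since $\Omega$ is connected, every component of $D$ contains a component of $\{u=\delta\}$, so there are finitely many. The last assertion follows from the maximum principle.
\end{proof}

The map $p=\iota|_\Sigma$ need not be injective. We give $\hD$ the flat metric induced by $\iota$. For a small $\ve>0$ the normal exponential map identifies a neighborhood of $\Sigma$ with $\Sigma\times[0,2\ve)$, and there $\iota(y,t)=p(y)+t\nu(y)$. Fix $\alpha\in(0,1)$ and a smooth function $\zeta(t)$ which equals $1$ near $0$ and vanishes for $t\ge\ve/2$. For small $\vp\in C^{2,\alpha}(\Sigma)$ define an immersion $\Psi_\vp:\hD\to\Omega$ by
\begin{equation}\label{Psi}
\Psi_\vp(y,t)=p(y)+\bigl(t+\zeta(t)\vp(y)\bigr)\nu(y)
\end{equation}
in the collar, and by $\Psi_\vp=\iota$ elsewhere.

Let $\gamma_\vp$ be the metric induced by $\Psi_\vp$. Let $v_\vp\in H^1(\hD)$ be the $\gamma_\vp$-harmonic function equal to $g$ on $\pd\Omega$ and to $0$ on $\Sigma$. Set
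\begin{align*}
F(\vp,\lm)&=\bigl(|\nabla v_\vp|_{\gamma_\vp}^2-\lm^2Q^2\circ\Psi_\vp\bigr)\big|_\Sigma,\\
j(\vp,\lm)&=\int_{\hD}\bigl(|\nabla v_\vp|_{\gamma_\vp}^2+\lm^2Q^2\circ\Psi_\vp\bigr)\,d\mathrm{vol}_{\gamma_\vp}.
\end{align*}
Then $v_0=u$, $F(0,1)=0$ and $j(0,1)=J(u)$. For a function $f$ on $\Sigma$, let $Hf$ be its harmonic extension to $\hD$ which vanishes on $\pd\Omega$, and put $\Lambda f=-\pd_\nu Hf$. The function $b$ and the form $q_u$ are defined on $\Sigma$ and $\hD$ by the formulas of Definition \ref{def-sol}.

\begin{lem}\label{local}
The maps $F$ and $j$ are analytic near $(0,1)\in C^{2,\alpha}(\Sigma)\times\R$, with values in $C^{1,\alpha}(\Sigma)$ and $\R$. The operator
\begin{equation}\label{lin}
D_\vp F(0,1)\xi=2Q(\Lambda-b)(Q\xi)
\end{equation}
is Fredholm of index zero, and
\begin{equation}\label{had}
D_\vp j(\vp,\lm)\xi=\int_\Sigma F(\vp,\lm)\,\xi\,\omega_\vp,
\end{equation}
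where $\omega_\vp(y)$ is the Jacobian of $(y,t)\mapsto p(y)+t\nu(y)$ at $t=\vp(y)$. The same statements hold for each component of $\hD$ separately.
\end{lem}

The proof is given in Appendix \ref{app-a}. We next show that the equation $F=0$ describes the approximating solutions.

\begin{lem}\label{graph}
Let $u_k\to u$ as in Lemma \ref{compact}, with $D\neq\Omega$, and let $\ve$ be small enough. For large $k$ there are functions $\vp_k\to0$ in $C^\infty(\Sigma)$ such that $\Psi_{\vp_k}$ is a diffeomorphism of $\hD$ onto $D_{u_k}\cup\Gamma_{u_k}$, and
\[
u_k\circ\Psi_{\vp_k}=v_{\vp_k},\qquad F(\vp_k,\lm_k)=0 .
\]
\end{lem}

\begin{proof}
Let $C_2$ bound $|\nabla^2u_k|$ on the part of $D_{u_k}$ lying in a fixed compact neighborhood of $p(\Sigma)$ in $\Omega$. Take $\ve$ so small that the segments $p(y)+t\nu(y)$, $|t|\le\ve$, lie in this neighborhood, that $2\ve C_2\le Q_0/4$, and that $\pd_tu\ge3Q_0/4$ on $\Sigma\times[0,\ve]$.

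Put $f_k(y,t)=u_k(p(y)+t\nu(y))$. For large $k$ we have $f_k>0$ and $\pd_tf_k\ge Q_0/2$ at $t=\ve$. As $t$ decreases from $\ve$ to $-\ve$, the inequality $\pd_tf_k\ge Q_0/4$ persists as long as $f_k$ stays positive. Given a small $s>0$, for large $k$ we have $f_k>0$ on $\Sigma\times[s,\ve]$ and $f_k(\cdot,s)\le Cs$. Hence $f_k(y,\cdot)$ has a largest zero $\vp_k(y)$ in $(-\ve,\ve)$, and $|\vp_k|\le C's$. Thus $\vp_k\to0$ uniformly.

At this zero the segment meets $\Gamma_{u_k}$ transversally, so $\vp_k$ is smooth. Differentiating $f_k(y,\vp_k(y))=0$, with derivatives taken from the positive side, and using Assumption \ref{A1}, we bound each derivative of $\vp_k$ independently of $k$. Therefore $\vp_k\to0$ in $C^\infty(\Sigma)$.

By construction $\Psi_{\vp_k}$ maps $D$ into $D_{u_k}$ and $\Sigma$ into $\Gamma_{u_k}$. The map $D\to D_{u_k}$ is a local diffeomorphism. It is proper, since it is the identity near $\pd\Omega$ and $u_k\circ\Psi_{\vp_k}$ tends to zero at $\Sigma$. The number of preimages is thus constant on each component of $D_{u_k}$. By Lemma \ref{apriori} each component contains points arbitrarily close to $\pd\Omega$, and these have exactly one preimage. So $\Psi_{\vp_k}:D\to D_{u_k}$ is a diffeomorphism. It is one up to the boundary as well, because $D_{u_k}$ lies on one side of $\Gamma_{u_k}$. The two identities now follow from \eqref{B} and from uniqueness for the Dirichlet problem.
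\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{compact}, $\overline\mS$ is compact. Suppose that $\mS$ is infinite. Then the set of accumulation points of $\overline\mS$ is compact and nonempty. Choose an accumulation point $u$ for which $\int_\Omega u$ is least, and $u_k\in\mS\setminus\{u\}$ converging to $u$.

At most one classical solution has empty free boundary. The free boundaries of the others lie in a fixed compact subset of $\Omega$. Hence $u$ vanishes somewhere, and Lemma \ref{graph} applies with $\lm_k=1$. Since $u_k\ne u$, we have $\vp_k\ne0$.

The equation $F=0$ splits into independent equations, one for each component of $\hD$. Passing to a subsequence, we find a component $G\cup\Sigma_G$ such that $\vp_k|_{\Sigma_G}\ne0$ for all $k$. Let $F_G$ be the corresponding map. Then
\begin{equation}\label{noniso}
0\text{ is not an isolated zero of }F_G(\cdot,1).
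\end{equation}

\smallskip
\emph{Step 1: the kernel.} Let $\eta$ be smooth on $\hD$ and zero near $\pd\Omega$. The function $\eta\circ\Psi_{\vp_k}^{-1}$ extends to an element of $C_c^\infty(\Omega)$. Inserting it in the stability inequality of $u_k$ and letting $k\to\infty$ gives $q_u(\eta)\ge0$. Here we use that $u_k\circ\Psi_{\vp_k}\to u$ smoothly near $\Sigma$, by Assumption \ref{A1}. By density, $q_u\ge0$ on all functions in $H^1(\hD)$ with zero trace on $\pd\Omega$.

Let $\xi\ne0$ belong to the kernel of $D_\vp F_G(0,1)$, and put $\psi=H(Q\xi)$ on $G$. By \eqref{lin},
\begin{equation}\label{jac}
\Delta\psi=0\ \text{ in }G,\qquad \psi=0\ \text{ on }\pd\Omega\cap\pd G,\qquad\pd_\nu\psi+b\psi=0\ \text{ on }\Sigma_G .
\end{equation}
Hence $q_u(|\psi|)=q_u(\psi)=0$. So $|\psi|$ minimizes $q_u$ and is harmonic in $G$. Since $G$ is connected, we may assume $\psi>0$ in $G$. If $\psi$ vanished at a point of $\Sigma_G$, Hopf's lemma would contradict the last condition in \eqref{jac}. Thus a nonzero element of the kernel has a strict sign on $\Sigma_G$, and the kernel has dimension at most one.

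By Lemma \ref{LS} and \eqref{noniso}, there is an analytic curve
\[
\vp(\tau)=\tau\xi+O(\tau^2),\qquad\xi>0,\qquad F_G(\vp(\tau),1)=0 .
\]

\smallskip
\emph{Step 2: retractions.} For $0<\tau<\tau_0$, with $\tau_0$ small, we have $\vp(\tau)>0$ and $\pd_\tau\vp(\tau)>0$. Therefore $\Psi_{\vp(\tau)}$ embeds $G\cup\Sigma_G$ into $G$. The image of $G$ is the set $G_\tau$ obtained from $G$ by removing the layer $\{t\le\vp(\tau)\}$. Let
\[
u_\tau=v_{\vp(\tau)}\circ\Psi_{\vp(\tau)}^{-1}\ \text{ in }G_\tau,\qquad
u_\tau=0\ \text{ in }G\setminus G_\tau,\qquad u_\tau=u\ \text{ outside }G .
\]
Then $u_\tau$ solves \eqref{B} in $G_\tau$. Its free boundary $\Gamma_\tau=\Omega\cap\pd G_\tau$ is of class $C^{2,\alpha}$, hence smooth by \cite{KN}. By \eqref{had}, $J(u_\tau)=J(u)$.

The function $\psi_\tau=-\pd_\tau u_\tau$ satisfies \eqref{jac} on $G_\tau$, with the coefficient $b$ of $u_\tau$. It is positive on $\Gamma_\tau$ because $\pd_\tau\vp>0$, and so it is positive in $G_\tau$. For $\eta\in C_c^\infty(\Omega)$, integration by parts gives
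\[
\int_{G_\tau}|\nabla\eta|^2-\int_{\Gamma_\tau}b\,\eta^2=\int_{G_\tau}\psi_\tau^2\,\bigl|\nabla(\eta/\psi_\tau)\bigr|^2\ge0 .
\]
Thus $u_\tau$ is a retraction of $u$, and $u_\tau\in\overline\mS$ by Assumption \ref{A3}.

\smallskip
\emph{Step 3: conclusion.} The map $\tau\mapsto u_\tau$ is injective and continuous in $L^1(\Omega)$. So each $u_\tau$ is an accumulation point of $\overline\mS$. By the maximum principle $u_\tau\le u$, and $u_\tau\neq u$. Hence $\int_\Omega u_\tau<\int_\Omega u$, contrary to the choice of $u$.
\end{proof}

\section{Application to the Alt--Caffarelli functional}\label{application}

\subsection{Minimizers}

We use the following known facts. A detailed account is in \cite{V}.

\begin{prop}[\cite{AC,W,KN}]\label{known}
The functional $J$ has a minimizer, and every minimizer $u$ has the following properties.
\begin{enumerate}
\item[(a)] It is locally Lipschitz, $D_u$ is bounded, and $u$ is harmonic in $D_u$. If $u(x)=0$ and $B_r(x)\subset\Omega$, then $u\le C(d)Q_1r$ in $B_{r/2}(x)$.
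\item[(b)] If $d<d^*$, then $\Gamma_u$ is a smooth hypersurface with $D_u$ locally on one side, and $u$ is smooth up to $\Gamma_u$ and solves \eqref{B}. For each compact $K\subset\Omega$, every derivative of $u$ is bounded on $K\cap D_u$ by a constant independent of the minimizer. The constants are uniform for the coefficients $\lm Q$, with $\lm$ in a compact subset of $(0,\infty)$.
\end{enumerate}
\end{prop}

The uniformity in (b) is the usual consequence of the compactness of minimizers and of the regularity theorem for flat free boundaries.

\begin{lem}\label{min-classical}
If $d<d^*$, every minimizer is a stable classical solution.
\end{lem}

\begin{proof}
We first show that $\dist(Z_u,\pd\Omega)>0$. Let $x_0\in Z_u$ with $\delta=\dist(x_0,\pd\Omega)\le1$, let $y\in\pd\Omega$ be a nearest point, and put $B=B_{6\delta}(y)$. Let $h$ be harmonic in $\Omega\cap B$ with $h-u\in H_0^1(\Omega\cap B)$. As in Lemma \ref{apriori}, the function $\min\{h,g_0\}$, extended by $g_0$ outside $\Omega$, is superharmonic in $B$. Therefore $h\ge cg_0$ in $\Omega\cap B_{2\delta}(y)$. By minimality and Poincar\'e's inequality,
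\[
\int_{\Omega\cap B}|u-h|^2\le C\delta^2\int_{\Omega\cap B}|\nabla(u-h)|^2\le CQ_1^2\delta^{d+2}.
\]
Since $u\le CQ_1\delta$ in $B_{\delta/2}(x_0)$, we get $cg_0\le CQ_1\delta$. Thus $u$ is a classical solution.

Stability is clear if $\Gamma_u=\emptyset$. Otherwise apply Lemma \ref{local} to the constant sequence $u$. Now $\iota$ is an embedding, and so is $\Psi_\vp$ for small $\vp$. Hence $j(\cdot,1)$ has a local minimum at $0$. By \eqref{lin} and \eqref{had},
\[
0\le D^2_\vp j(0,1)[\xi,\xi]=2q_u\bigl(H(Q\xi)\bigr).
\]
Since $q_u(\eta)\ge q_u(H(\eta|_{\Gamma_u}))$ for $\eta\in C_c^\infty(\Omega)$, this proves \eqref{stab}.
\end{proof}

\begin{thm}\label{thm-min}
Let $2\le d<d^*$. Then $J$ has finitely many minimizers. In particular this holds for $d=2,3,4$.
\end{thm}

\begin{proof}
Let $\mS$ be the set of minimizers. Assumptions \ref{A1} and \ref{A2} follow from Proposition \ref{known} and Lemma \ref{min-classical}. By lower semicontinuity $\overline\mS=\mS$. A retraction of a minimizer is admissible and has the same energy, so it is a minimizer. Thus Assumption \ref{A3} holds and Theorem \ref{main} applies.
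\end{proof}

\subsection{Stable solutions}

For solutions which are only stable, the needed estimate is due to Kamburov and Wang for $d=2$, and to Chan, Fern\'andez-Real, Figalli and Serra for $d=3$.

\begin{prop}[\cite{KW,CFFS}]\label{curv}
Let $d\in\{2,3\}$. There are $r_0,C>0$ with the following property. Let $u\geq0$ solve \eqref{B} in $B_1$ with $Q=1$. Assume that the free boundary is smooth, contains the origin and has $\{u>0\}$ locally on one side, and that \eqref{stab} holds for all $\eta\in C_c^\infty(B_1)$. Then $|\nabla^2u|\le C$ in $B_{r_0}\cap\{u>0\}$.
\end{prop}

\begin{thm}\label{thm-stable}
Let $d\in\{2,3\}$ and let $Q$ be constant. Then there are finitely many stable classical solutions with data $g$.
\end{thm}

\begin{proof}
Let $\mS$ be the set of these solutions. Assumption \ref{A2} holds by definition.

By Lemma \ref{apriori} we can apply Proposition \ref{curv}, after rescaling, in the ball of radius $\delta_0$ about any $x_0\in\Gamma_u$. Since $|\nabla u(x_0)|=Q$, the sheet of $\Gamma_u$ through $x_0$ is a graph of uniform size with bounded curvature. The partial hodograph transform and Schauder estimates (\cite{KN}) then bound all derivatives of $u$, uniformly, on the adjacent part of $D_u$. Every point of $D_u$ close to $\Gamma_u$ is covered in this way, by taking for $x_0$ a nearest free boundary point. At the remaining points we use $u\le g_1$ and interior estimates. So Assumption \ref{A1} holds.

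Let $u'$ be a retraction of $u\in\overline\mS$ in $G$. If $D_u=\Omega$ then $u'\in\mS$ by definition. Otherwise choose $u_k\in\mS$ converging to $u$. By Lemma \ref{graph}, $G_k=\Psi_{\vp_k}(G)$ is a component of $D_{u_k}$, and it contains $G'\cup\Gamma'$ for large $k$. Define
\[
u_k'=u'\ \text{ in }G',\qquad u_k'=0\ \text{ in }G_k\setminus G',\qquad u_k'=u_k\ \text{ outside }G_k .
\]
This is a classical solution. Different components of the positivity set of a classical solution have disjoint closures in $\Omega$, so stability can be checked on each of them separately. Hence $u_k'\in\mS$. Since $u_k'\to u'$ in $L^1(\Omega)$, Assumption \ref{A3} holds, and Theorem \ref{main} applies.
\end{proof}

\subsection{Dependence on the Bernoulli constant}\label{sec-lm}

Let $J_\lm$ be the functional \eqref{J} with $\lm Q$ in place of $Q$, and let $m(\lm^2)$ be its minimum. The function $m$ is an infimum of affine functions, so it is concave and continuous on $(0,\infty)$. The following elementary lemma is the counterpart, for the parameter $\lm$, of the generic uniqueness in \cite{FY}.

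\begin{lem}\label{countable}
If $m$ is differentiable at $\lm^2$, then $J_\lm$ has a unique minimizer.
\end{lem}

\begin{proof}
Every minimizer $u$ satisfies $\int_{D_u}Q^2=m'(\lm^2)$. If $u$ and $v$ are minimizers, then so are $\max\{u,v\}$ and $\min\{u,v\}$, because their energies add up to $J_\lm(u)+J_\lm(v)$. Hence $D_u\cup D_v$ and $D_u\cap D_v$ differ by a null set. Strict convexity of the Dirichlet energy then gives $J_\lm((u+v)/2)<J_\lm(u)$ unless $u=v$.
\end{proof}

Finiteness allows us to replace this countable exceptional set by a discrete one.

\begin{thm}\label{thm-lm}
Let $2\le d<d^*$. The set of $\lm$ for which $J_\lm$ has more than one minimizer has no accumulation point in $(0,\infty)$. On each complementary interval the diffeomorphism type of the positivity set of the minimizer is constant.
\end{thm}

\begin{proof}
After multiplying $Q$ by a constant, it suffices to work near $\lm=1$. By Theorem \ref{thm-min}, $J_1$ has finitely many minimizers $u^1,\dots,u^n$. Let $F^i$, $j^i$ be the maps of Lemma \ref{local} associated with $u^i$. If one of the $u^i$ has empty free boundary, it is the harmonic extension of $g$, and we regard it as a branch of solutions independent of $\lm$.

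Let $u_k$ minimize $J_{\lm_k}$, with $\lm_k\to1$. By Lemma \ref{compact} a subsequence converges. By lower semicontinuity and the continuity of $m$, the limit is some $u^i$. If $u^i$ has empty free boundary, then $u_k=u^i$ for large $k$ by Lemma \ref{apriori}. Otherwise Lemma \ref{graph} represents $u_k$ by a zero $\vp_k\to0$ of $F^i(\cdot,\lm_k)$. Consequently, for $\lm$ close to $1$, every minimizer of $J_\lm$ is obtained in one of these two ways.

Step 1 of the proof of Theorem \ref{main} shows that \eqref{fred} holds on each component of $D_{u^i}$, and that a nonzero element of the kernel has a strict sign. Alternative (a) of Lemma \ref{LS} would give infinitely many minimizers of $J_1$, by Step 2. So alternative (b) holds on each component.

Fix a sign, choose a common exponent $N$, and put $\lm=1\pm\sigma^N$. Combining the branches on the different components, we get finitely many families $w_1(\sigma),\dots,w_l(\sigma)$ of admissible functions which include all minimizers of $J_\lm$ for small $\sigma>0$. By analyticity, two of these families either coincide or differ for every small $\sigma>0$. Their energies are analytic at $\sigma=0$, by Lemma \ref{local}, so the sign of the difference of any two energies is constant for small $\sigma>0$.

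It follows that the number of minimizers is constant on an interval $(1,1+\delta)$ and on an interval $(1-\delta,1)$. By Lemma \ref{countable} it equals one outside a countable set, so both constants equal one. This proves the first assertion.

If the minimizer is unique at a given $\lm$, the minimizers for nearby parameters converge to it, and Lemma \ref{graph} shows that their positivity sets are diffeomorphic to its positivity set. This proves the second assertion.
\end{proof}

\appendix

\section{Analyticity of the local equation}\label{app-a}

\begin{proof}[Proof of Lemma \ref{local}]
Let $T=\Sigma\times[0,\ve]$ and
\[
\mathcal{Y}=\{f\in C^{0,\alpha}(T): f=0\text{ for }t\ge\ve/2\}.
\]
By \eqref{Psi}, the map $\vp\mapsto\Psi_\vp|_T\in C^{2,\alpha}(T;\R^d)$ is affine. The Laplacian of $\gamma_\vp$ has the form $\Delta+A(\vp)$ with $A(0)=0$. The coefficients of the second order operator $A(\vp)$ vanish for $t\ge\ve/2$. They are rational functions of the first and second derivatives of $\Psi_\vp$, whose denominators are powers of the Jacobian. Since H\"older spaces are Banach algebras, $A$ is analytic with values in the bounded operators from $C^{2,\alpha}(T)$ to $\mathcal{Y}$.

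For $f\in\mathcal{Y}$, extended by zero, let $\mathcal{G}f$ be the solution of $\Delta w=f$ in $\hD$ with $w=0$ on $\Sigma$ and on $\pd\Omega$. By the energy estimate and local Schauder estimates, $\mathcal{G}$ is bounded from $\mathcal{Y}$ to $H^1(\hD)\cap C^{2,\alpha}(T)$. No smoothness of $\pd\Omega$ is used here. We have
\[
v_\vp=u-\mathcal{G}\bigl(I+A(\vp)\mathcal{G}\bigr)^{-1}A(\vp)u ,
\]
so $\vp\mapsto v_\vp$ is analytic with values in $H^1(\hD)\cap C^{2,\alpha}(T)$.

The function $Q$ extends holomorphically to a complex neighborhood of the compact set $\iota(T)$. By Cauchy's estimates, the Taylor series of $Q(\iota+\zeta\vp\nu)$ in powers of $\vp$ converges in $C^{2,\alpha}(T)$ for small $\vp$. Hence $F$ and $j$ are analytic.

Let $\dot v$ be the derivative of $v_\vp$ at $0$ in the direction $\xi$. The function $w=\dot v-\zeta\xi\,\pd_tu$ is the derivative of the solution at a fixed point of space. It is harmonic, vanishes on $\pd\Omega$ and equals $-Q\xi$ on $\Sigma$. So $w=-H(Q\xi)$. Since $\nabla u=Q\nu$ on $\Sigma$,
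\[
D_\vp F(0,1)\xi=2Q\,\pd_\nu w+2Q\,(u_{\nu\nu}-\pd_\nu Q)\,\xi=2Q(\Lambda-b)(Q\xi).
\]

Every component of $\hD$ reaches $\pd\Omega$. By the Lax--Milgram lemma, for each $f\in C^{1,\alpha}(\Sigma)$ there is a unique harmonic $w$ with $w=0$ on $\pd\Omega$ and $-\pd_\nu w=f$ on $\Sigma$. By Schauder estimates it is of class $C^{2,\alpha}$ near $\Sigma$. Thus $\Lambda:C^{2,\alpha}(\Sigma)\to C^{1,\alpha}(\Sigma)$ is an isomorphism. Multiplication by $b$ is compact between these spaces, so \eqref{lin} is Fredholm of index zero.

Finally, \eqref{had} is Hadamard's formula. An inward normal displacement $V$ of the free boundary changes the Dirichlet energy, to first order, by $\int|\nabla v_\vp|^2V$, and the volume term by $-\int\lm^2Q^2V$. For the variation $\xi$, the product of $V$ and the area element of the displaced boundary is $\xi\,\omega_\vp$ times the area element of $\Sigma$.
\end{proof}

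\section{A smooth coefficient with a continuum of minimizers}\label{app-b}

\begin{prop}
Let $d\ge2$, $\Omega=B_1$ and $g=1$. There is a positive radial function $Q\in C^\infty(\overline{B_1})$ for which $J$ has a continuum of minimizers.
\end{prop}

\begin{proof}
For $0<\rho<1$ put
\[
c(\rho)=\Bigl(\int_\rho^1r^{1-d}\,dr\Bigr)^{-1},\qquad a(\rho)=c(\rho)\rho^{1-d},
\]
and put $c(0)=0$. Then $c'(\rho)=a(\rho)^2\rho^{d-1}$. Let $u_\rho$ vanish in $B_\rho$ and be harmonic in $B_1\setminus\overline{B_\rho}$, with value $1$ on $\pd B_1$. For radial $Q$ we have $J(u_\rho)=|\pd B_1|\,e(\rho)$, where
\[
e(\rho)=c(\rho)+\int_\rho^1Q^2r^{d-1}\,dr .
\]
Let $u$ be admissible. On almost every ray it is continuous for $0<r\le1$. If $\rho$ is its largest zero on the ray, or $\rho=0$ when there is none, then the ray contributes at least $e(\rho)$ to $J(u)$. Hence $J(u)\ge|\pd B_1|\inf e$.

Choose $Q$ smooth, positive and constant near $r=0$, such that
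\[
Q\ge a\ \text{ on }[\tfrac16,\tfrac13],\qquad Q=a\ \text{ on }[\tfrac13,\tfrac12],\qquad Q\le a\ \text{ on }[\tfrac12,1),
\]
and $\int_{1/6}^{1/3}Q^2r^{d-1}\,dr\ge c(\tfrac13)$. Since $e'=(a^2-Q^2)\rho^{d-1}$, the minimum of $e$ on $[\frac16,1)$ is attained at every point of $[\frac13,\frac12]$. The last condition gives $e(\rho)\ge e(\frac13)$ for $\rho\le\frac16$. So $u_\rho$ is a minimizer for every $\rho\in[\frac13,\frac12]$.
\end{proof}

\end{document}
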